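\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}
\usepackage[a4paper,top=3cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prb}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cex}{\overline{\mathrm{ex}^*}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{\textbf{On induced decompositions of nearly complete graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An induced $F$-decomposition of a graph $G$ is a partition of the edges of $G$ into induced subgraphs isomorphic to $F$. Bondy and Szwarcfiter asked how dense a graph with such a decomposition can be. We prove that for every graph $F$ with at least one edge, some graph with $n$ vertices and only $O(n^{3/2})$ non-edges has an induced $F$-decomposition. Together with known results, this gives the order of magnitude of the least number of non-edges for every non-complete $F$. It disproves one conjecture of Bujt\'as and Tuza and proves three others. For every $r$-uniform hypergraph $F$, we show that $O(n^{r-1/(r+1)})$ non-edges suffice.
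\begin{itemize}
\item[]{\footnotesize {\bf Key words:} Induced decomposition, Induced packing, Graph design, Clifford algebra.}
\item[]{\footnotesize {\bf Subject classification:} 05C35, 05C70, 05B40.}
\end{itemize}
\end{abstract}

\section{Introduction}

Let $F$ and $G$ be $r$-uniform hypergraphs, or \textit{$r$-graphs} for short, where $r\geq 2$. We always assume that $F$ has at least one edge. An \textit{$F$-decomposition} of $G$ is a collection of copies of $F$ in $G$ whose edge sets partition $E(G)$. It is \textit{induced} if each of these copies is an induced subgraph of $G$. A \textit{non-edge} of $G$ is an $r$-subset of $V(G)$ which is not an edge. We write $\cex(n,F)$ for the least number of non-edges in an $r$-graph on $n$ vertices which has an induced $F$-decomposition. Throughout, $F$ is fixed, $n$ tends to infinity, and implied constants may depend on $F$.

Ordinary decompositions of complete graphs are well understood. By Wilson's theorem \cite{wilson}, only divisibility can prevent a large complete graph from having an $F$-decomposition, so one can always be found after deleting $O(n)$ edges. Induced decompositions are more demanding. A dense graph splits into $\Theta(n^2)$ copies of $F$, and the non-edges of all these copies have to fit into its sparse complement. Bondy and Szwarcfiter \cite{BS} posed the problem of finding, for a given graph $F$, the largest number of edges $\binom n2-\cex(n,F)$ in a graph with an induced $F$-decomposition. Cohen and Tuza \cite{CT} proved that
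\begin{equation}\label{eq:small}
\cex(n,F)=o(n^2)
\end{equation}
for every graph $F$. This also follows from a theorem of Frankl and F\"uredi \cite{FF}, which gives $\cex(n,F)=o(n^r)$ for every $r$-graph. Their theorem was devised for cover-free families, and versions of it have since been applied to frameproof codes \cite{LMS} and to forbidden patterns in matrices \cite{FKM}.

The next question is the order of magnitude of $\cex(n,F)$. Let $F$ be a non-complete graph without isolated vertices. Hal\'asz and Tuza \cite{HT} showed that $\cex(n,F)=\Omega(n)$, and that
\begin{equation}\label{eq:lower}
\cex(n,F)=\Omega(n^{3/2})\qquad\text{if $F$ is not complete multipartite.}
\end{equation}
Bujt\'as and Tuza \cite{BT} proved that $\cex(n,F)=O(n)$ if $F$ is complete multipartite. The bound \eqref{eq:lower} was known to be sharp for $2K_2$, $P_4$, $C_6$ and the triangle with a pendant edge \cite{BS,CT,HT}. It was also known to be sharp for disconnected graphs with complete bipartite components, by a result obtained with Alon which is reported in \cite{BT} and rests on the work of Alon, Moitra and Sudakov \cite{AMS}. To our knowledge, \eqref{eq:small} is the best bound in the literature for general $F$.

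Bujt\'as and Tuza expected larger exponents to occur. They conjectured that $\cex(n,F)/n^{3/2}$ tends to infinity for some graph $F$ \cite[Conjecture 15]{BT}. They also conjectured that every non-complete graph $F$ without isolated vertices satisfies $\cex(n,F)=\Theta(n^c)$ for some $c$, that $c$ is rational, and that $c=2-1/t$ for a positive integer $t$ \cite[Conjectures 16--18]{BT}. They named $C_5$ as the smallest open case, and asked which property of $F$ determines $t$. Our main result answers all these questions.

\begin{thm}\label{thm:main}
For every graph $F$, we have $\cex(n,F)=O(n^{3/2})$. Consequently, if $F$ is not complete and $F^\circ$ is obtained from $F$ by deleting its isolated vertices, then
\[
\cex(n,F)=\begin{cases}
\Theta(n) & \text{if $F^\circ$ is complete multipartite,}\\[2pt]
\Theta(n^{3/2}) & \text{otherwise.}
\end{cases}
\]
\end{thm}

The new part is the upper bound $O(n^{3/2})$. It shows that Conjecture 15 of \cite{BT} is false, and that Conjectures 16, 17 and 18 hold with $t\in\{1,2\}$.

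The same paper proposes the study of $\cex(n,F)$ for hypergraphs. Here we do not find the order of magnitude, but we improve the bound $o(n^r)$ by a power of $n$ whose exponent depends only on $r$.

\begin{thm}\label{thm:hyper}
For every $r\geq 3$ and every $r$-graph $F$, we have $\cex(n,F)=O(n^{r-1/(r+1)})$. For every $r\geq 3$, there is an $r$-graph $F$ with $\cex(n,F)=\Omega(n^{r-1/2})$.
\end{thm}

The proofs have an algebraic part and a design-theoretic part. The algebraic part decomposes a blow-up of $F$ into copies of $F$ whose non-edges overlap heavily. It uses a matrix which depends linearly on one variable for each vertex, and whose $r$th power is the edge polynomial of $F$ times the identity. Edges then correspond to invertible matrices and non-edges to nilpotent ones. The design-theoretic part covers almost all of the complete graph by blow-ups of $F$. For Theorem~\ref{thm:main}, these blow-ups have many different sizes.

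Section~\ref{sec:tools} collects the tools that we need, and Section~\ref{sec:blowup} contains the algebraic construction. Theorems~\ref{thm:main} and~\ref{thm:hyper} are proved in Sections~\ref{sec:graphs} and~\ref{sec:hyper}, respectively. Section~\ref{sec:conc} lists two open problems.

\section{Preliminaries}\label{sec:tools}

We write $[k]=\{1,\ldots,k\}$, we take $V(F)=[k]$, and we denote the number of edges of $F$ by $e(F)$. A copy of $F$ always comes with all its $k$ vertices, including the isolated ones.

\subsection{Decompositions of Dense Hypergraphs}

The \textit{degree} of a set of vertices in an $r$-graph is the number of edges containing it. For $0\leq i\leq r-1$, let $d_i(F)$ be the greatest common divisor of the degrees of the $i$-subsets of $V(F)$. An $r$-graph $G$ is \textit{$F$-divisible} if, for each such $i$, the degree of every $i$-subset of $V(G)$ is a multiple of $d_i(F)$. The following is a special case of a theorem of Glock, K\"uhn, Lo and Osthus \cite[Theorem 1.1]{GKLO}. For graphs, see also \cite{gustavsson,BKLO}.

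\begin{thm}\label{thm:design}{\rm\cite{GKLO}}
For every $r$-graph $F$, there are $\varepsilon>0$ and $n_0$ with the following property. If $G$ is an $F$-divisible $r$-graph on $n\geq n_0$ vertices in which every $(r-1)$-set has degree at least $(1-\varepsilon)n$, then $G$ has an $F$-decomposition.
\end{thm}

We use it through two consequences.

\begin{cor}\label{cor:multi}
For every graph $F$, there is $\varepsilon\in(0,1)$ with the following property. If $H$ is a complete multipartite graph in which the size of every part is a multiple of $2e(F)$ and is at most $\varepsilon|V(H)|$, then $H$ has an $F$-decomposition.
\end{cor}
\begin{proof}
Both $d_0(F)=e(F)$ and $d_1(F)$ divide $2e(F)$, which divides $e(H)$ and all vertex degrees of $H$. So $H$ is $F$-divisible. Also, $H$ has at least $1/\varepsilon$ vertices and minimum degree at least $(1-\varepsilon)|V(H)|$. Hence Theorem~\ref{thm:design} applies if $\varepsilon$ is small enough.
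\end{proof}

\begin{cor}\label{cor:complete}
Let $F$ be an $r$-graph and put $D=r!\,d_0(F)\cdots d_{r-1}(F)$. For all sufficiently large $t\equiv r-1\pmod D$, the complete $r$-graph on $t$ vertices has an $F$-decomposition.
\end{cor}
\begin{proof}
For $0\leq i\leq r-1$, every $i$-set has degree $(t-i)\cdots(t-r+1)/(r-i)!$. This is a multiple of $d_i(F)$, because $D$ divides $t-r+1$. Now apply Theorem~\ref{thm:design}.
\end{proof}

\subsection{Packings and Induced Decompositions}

An \textit{$F$-packing} on a set $X$ is a collection $\cP$ of edge-disjoint copies of $F$ with vertices in $X$. Let $U(\cP)$ be the family of $r$-subsets of $X$ which are not an edge of any member of $\cP$. Let $N(\cP)$ be the family of $r$-sets which are a non-edge of at least one member of $\cP$. For an upper bound on $\cex(n,F)$, it is enough to make both families small.

\begin{lem}\label{lem:delete}
If $\cP$ is an $F$-packing on $n$ points, then $\cex(n,F)\leq |U(\cP)|+e(F)\,|N(\cP)|$.
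\end{lem}
\begin{proof}
Discard every member of $\cP$ which has an edge in $N(\cP)$. The members are edge-disjoint, so at most $|N(\cP)|$ of them are discarded. Let $G$ be the $r$-graph on the $n$ points formed by the edges of the remaining members. No edge of $G$ lies in $N(\cP)$, so every remaining member is an induced subgraph of $G$. Each non-edge of $G$ lies in $U(\cP)$ or is an edge of a discarded member.
\end{proof}

The next lemma extends the lower bound \eqref{eq:lower} of Hal\'asz and Tuza \cite{HT} to all $r\geq 2$.

\begin{lem}\label{lem:lower}
Suppose that the $r$-graph $F$ has an $(r-2)$-set $S$ and distinct vertices $u,v,w\notin S$ such that $S\cup\{u,v\}$ is an edge, $S\cup\{u,w\}$ and $S\cup\{v,w\}$ are non-edges, and $S\cup\{w\}$ is contained in an edge. Then $\cex(n,F)=\Omega(n^{r-1/2})$.
\end{lem}
\begin{proof}
Let $G$ have $n$ vertices, $z$ non-edges, and an induced $F$-decomposition with $b$ members. We may assume that $z\leq\frac12\binom nr$, so that $b=\Omega(n^r)$. Fix an isomorphism from $F$ to each member, and call the image of $S\cup\{w\}$ its \textit{root}.

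For an $(r-1)$-set $R$, let $z_R$ be the number of non-edges of $G$ containing $R$. At most $n$ members have root $R$, since each of them uses a different edge containing $R$. Moreover, for a member with root $R$, there are $r-1$ choices for the image of $w$, and at most $z_R$ choices for each of the images of $u$ and $v$. These choices determine the image of the edge $S\cup\{u,v\}$, and hence the member. Therefore
\[
b\leq\sum_R\min\{n,\,rz_R^2\}\leq\sqrt{rn}\,\sum_R z_R=rz\sqrt{rn},
\]
which gives $z=\Omega(n^{r-1/2})$.
\end{proof}

\subsection{Matrix Roots of Polynomials}

The last tool is a known fact about generalized Clifford algebras; see Childs \cite{childs} and Backelin and Herzog \cite{BH}. We include the standard construction by tensor products.

\begin{lem}\label{lem:clifford}
Let $d\geq 2$, and let $\FF$ be a field with an element $\zeta$ of multiplicative order $d$. Suppose that
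\[
f(x)=\sum_{j=1}^{b}\ \prod_{i\in\mathbb Z_d}h_{j,i}(x),
\]
where $b\geq 1$ and the $h_{j,i}$ are linear forms on $\FF^k$. Then there are square matrices $A_1,\ldots,A_k$ of order $d^{\,b}$ over $\FF$ such that
\[
(x_1A_1+\cdots+x_kA_k)^d=f(x)\,I\qquad\text{for all }x\in\FF^k.
\]
\end{lem}
\begin{proof}
Let $(u_i)_{i\in\mathbb Z_d}$ be a basis of $\FF^d$. Define linear maps $Z$ and $S_j(x)$ by
\[
Zu_i=\zeta^iu_i,\qquad S_j(x)\,u_i=h_{j,i}(x)\,u_{i+1}.
\]
Then $Z^d=I$, $S_j(x)^d=\prod_i h_{j,i}(x)\,I$ and $ZS_j(x)=\zeta S_j(x)Z$. On the $b$-fold tensor power of $\FF^d$, put
\[
B_j=Z^{\otimes(j-1)}\otimes S_j(x)\otimes I^{\otimes(b-j)}\qquad(1\leq j\leq b).
\]
We have $B_j^d=\prod_ih_{j,i}(x)\,I$. If $j'<j$, the factors of $B_j$ and $B_{j'}$ commute in every position except position $j'$, and so $B_jB_{j'}=\zeta B_{j'}B_j$.

If two matrices satisfy $YX=\zeta XY$, then the $q$-binomial theorem gives
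\[
(X+Y)^d=X^d+Y^d+\sum_{i=1}^{d-1}\frac{(1-\zeta^d)(1-\zeta^{d-1})\cdots(1-\zeta^{d-i+1})}{(1-\zeta)(1-\zeta^2)\cdots(1-\zeta^i)}\,X^iY^{d-i}=X^d+Y^d .
\]
Applying this with $X=B_1+\cdots+B_{j-1}$ and $Y=B_j$ for $j=2,\ldots,b$, we obtain
\[
(B_1+\cdots+B_b)^d=B_1^d+\cdots+B_b^d=f(x)\,I.
\]
Each $B_j$ depends linearly on $x$, so $B_1+\cdots+B_b$ has the form $x_1A_1+\cdots+x_kA_k$.
\end{proof}

\section{Decomposing a blow-up}\label{sec:blowup}

In this section, $F$ is an $r$-graph on $[k]$ with $r\geq 2$. Given disjoint sets $X_1,\ldots,X_k$ of size $M$, consider the $r$-graph whose edges are obtained by choosing an edge $T$ of $F$ and one point of $X_v$ for each $v\in T$. We call it an \textit{$M$-blow-up} of $F$. A decomposition of it has $M^r$ members, and we will arrange that together they have only $O(M^{r-1/r})$ non-edges. The members are described by the words of a code.

\begin{lem}\label{lem:code}
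There is an integer $Q=Q(F)\geq 2$ with the following property. For every $M\in\{1,Q,Q^2,\ldots\}$, there are a set $\Sigma$ of size $M$ and a set $\cC\subseteq\Sigma^k$ such that
\begin{itemize}
\item[\rm (i)] for every edge $T$ of $F$, the projection $\cC\to\Sigma^T$ is a bijection;
\item[\rm (ii)] for every non-edge $T$ of $F$, the projection $\cC\to\Sigma^T$ takes at most $M^{r-1/r}$ values.
\end{itemize}
\end{lem}
\begin{proof}
Choose a prime $p\geq k$ with $p\equiv 1\pmod r$, and distinct elements $a_1,\ldots,a_k\in\FF_p$. Apply Lemma~\ref{lem:clifford} over $\FF_p$, with $d=r$, to the polynomial
\[
f(x)=\sum_{e\in E(F)}\ \prod_{v\in e}x_v .
\]
Let $A_1,\ldots,A_k$ be the resulting matrices, let $m$ be their order, and put $Q=p^m$.

It suffices to treat $M=Q$. Indeed, the case $M=1$ is trivial, and if $(\Sigma,\cC)$ works for $M=Q$, then $\cC^j$, regarded as a subset of $(\Sigma^j)^k$, works for $M=Q^j$.

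Let $\Sigma=\FF_p^m$. For $y=(y_0,\ldots,y_{r-1})\in\Sigma^r$ and $v\in[k]$, define
\begin{equation}\label{eq:phi}
\varphi_v(y)=\sum_{i=0}^{r-2}a_v^i\,y_i+A_v\,y_{r-1},
\end{equation}
where $0^0=1$. Let $\cC$ consist of all words $(\varphi_1(y),\ldots,\varphi_k(y))$. This is the usual Reed--Solomon encoding, except that the scalar $a_v^{r-1}$ is replaced by the matrix $A_v$.

Fix an $r$-set $T\subseteq[k]$. The $r-1$ equations
\begin{equation}\label{eq:c}
\sum_{v\in T}c_v\,a_v^i=0\qquad(0\leq i\leq r-2)
\end{equation}
have a nonzero solution $(c_v)_{v\in T}$ over $\FF_p$. Any $r-1$ columns of this system form an invertible Vandermonde matrix, so $c_v\neq 0$ for every $v\in T$. Put $c_v=0$ for $v\notin T$, and let $A=\sum_vc_vA_v$. By \eqref{eq:phi}, \eqref{eq:c} and the choice of the matrices,
\begin{equation}\label{eq:key}
\sum_{v\in T}c_v\,\varphi_v(y)=A\,y_{r-1}\qquad\text{and}\qquad A^r=f(c)\,I .
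\end{equation}

\medskip
\textbf{Case 1.} $T$ is an edge.

Here $f(c)=\prod_{v\in T}c_v\neq 0$, so $A$ is invertible. Suppose that $\varphi_v(y)=0$ for all $v\in T$. Then $y_{r-1}=0$ by \eqref{eq:key}. Thus the polynomial $\sum_{i=0}^{r-2}z^iy_i$ vanishes at the $r$ distinct points $z=a_v$, $v\in T$, and so $y=0$. The linear map $y\mapsto(\varphi_v(y))_{v\in T}$ from $\Sigma^r$ to $\Sigma^T$ is therefore injective, and hence bijective. This proves (i).

\medskip
\textbf{Case 2.} $T$ is a non-edge.

Here every edge of $F$ has a vertex outside $T$. So $f(c)=0$ and $A^r=0$. It follows that
\[
m=\dim\ker A^r\leq r\dim\ker A,
\]
and so the image of $A$ has codimension at least $m/r$ in $\Sigma$. The map $(z_v)_{v\in T}\mapsto\sum_{v\in T}c_vz_v$ from $\Sigma^T$ to $\Sigma$ is onto. Hence the vectors which it sends into the image of $A$ form a subspace of codimension at least $m/r$ in $\Sigma^T$. By \eqref{eq:key}, this subspace contains the projection of $\cC$. It has at most $p^{rm-m/r}=Q^{r-1/r}$ elements, which proves (ii).
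\end{proof}

\begin{cor}\label{cor:blowup}
If $M\in\{1,Q,Q^2,\ldots\}$, then an $M$-blow-up of $F$ has an $F$-decomposition $\cP$ with $|N(\cP)|\leq\binom kr M^{r-1/r}$.
\end{cor}
\begin{proof}
Identify each $X_v$ with $\{v\}\times\Sigma$. For every word $(z_1,\ldots,z_k)\in\cC$, take the copy of $F$ in which $v$ is placed at $(v,z_v)$. By Lemma~\ref{lem:code}(i), these copies decompose the blow-up. By Lemma~\ref{lem:code}(ii), each non-edge of $F$ contributes at most $M^{r-1/r}$ sets to $N(\cP)$.
\end{proof}

\begin{rem}
For a graph $F$, the construction reads $\varphi_v(y)=y_0+A_vy_1$. The matrix $(A_u-A_v)^2$ equals $-I$ if $u$ and $v$ are adjacent, and $0$ otherwise. So the positions of two adjacent vertices can be chosen freely, whereas those of two non-adjacent vertices differ by a vector from a fixed subspace of at most half the dimension. This is a linear analogue of a construction of Alon, Moitra and Sudakov \cite{AMS} for induced matchings, in which vertices are words and non-adjacent words agree in many coordinates.
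\end{rem}

\section{The case $r=2$}\label{sec:graphs}

One way to cover most of $K_n$ by $M$-blow-ups is to blow up an $F$-decomposition of a smaller complete graph, as is done in \cite{BT}. This leaves about $nM$ pairs uncovered, while Corollary~\ref{cor:blowup} bounds the number of non-edges by $O(n^2/\sqrt M)$. With a single value of $M$, we would only get $O(n^{5/3})$. So we begin with blow-ups of linear size and cover the remaining pairs by smaller and smaller ones.

\begin{lem}\label{lem:scales}
For every graph $F$ and every integer $Q\geq 2$, there is a constant $C$ such that the following holds for all sufficiently large $n$. All but at most $Cn$ edges of $K_n$ can be partitioned into $M$-blow-ups of $F$, with $M\in\{1,Q,Q^2,\ldots\}$, so that for each $M$ there are at most $Cn/M$ of them.
\end{lem}
\begin{proof}
Put $\ell=2e(F)$ and take $\varepsilon$ from Corollary~\ref{cor:multi}. Fix a power $\lambda$ of $Q$ and a multiple $g$ of $\ell$ such that
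\begin{equation}\label{eq:const}
\lambda\geq 2/\varepsilon\qquad\text{and}\qquad g\geq \ell/\varepsilon .
\end{equation}
Let $n\geq g$, and let $J\geq 0$ be the integer with $g\leq n/\lambda^J<\lambda g$. For $0\leq i\leq J$, put
\[
M_i=\lambda^{J-i}\qquad\text{and}\qquad t_i=\ell\left\lfloor\frac{n}{\ell M_i}\right\rfloor .
\]
Then $g\leq t_0<\lambda g$, and $t_{i+1}-\lambda t_i\in\{0,\ell,\ldots,(\lambda-1)\ell\}$ for $i<J$.

Take $V(K_n)=[n]$, and cut $[t_iM_i]$ into $t_i$ intervals of length $M_i$, called the \textit{$i$-cells}. For $i<J$, each $i$-cell is the union of $\lambda$ of the $(i+1)$-cells, called its \textit{children}. The other $t_{i+1}-\lambda t_i$ of the $(i+1)$-cells are called \textit{new}.

For $i=0,\ldots,J$, we construct a partition of the $i$-cells into \textit{groups}, and choose some blow-ups, so that the following conditions hold.
\begin{itemize}
\item[(a)] The number of cells in each group is a multiple of $\ell$, is at least $g$ and is less than $\lambda g$.
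\item[(b)] The blow-ups chosen so far cover exactly once every pair of points lying in $i$-cells from two different groups, and cover no other pair.
\end{itemize}
For $i=0$, we put all cells in one group and choose no blow-up.

Now let $i<J$, and suppose that (a) and (b) hold with groups $\Gamma_1,\ldots,\Gamma_u$. Let $S$ be the set of new $(i+1)$-cells. Let $B_1$ consist of $S$ and the children of the cells in $\Gamma_1$. For $2\leq j\leq u$, let $B_j$ consist of the children of the cells in $\Gamma_j$. Each $|B_j|$ is a multiple of $\ell$ and is at least $\lambda g$. Split each $B_j$ into sets of size $g$, adding the remainder to one of them. These sets are the groups of $(i+1)$-cells. Their sizes are multiples of $\ell$, are at least $g$ and are less than $2g$, so (a) holds.

We define complete multipartite graphs $H_1,\ldots,H_u$ whose vertices are $(i+1)$-cells. The parts of $H_1$ are the groups contained in $B_1$. For $j\geq 2$, the parts of $H_j$ are the groups contained in $B_j$, together with $S$ if $S\neq\emptyset$. Each $H_j$ has at least $\lambda g$ vertices. The size of each of its parts is a multiple of $\ell$, and by \eqref{eq:const} it is at most
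\[
\max\{2g,\lambda\ell\}\leq\varepsilon\lambda g.
\]
Hence $H_j$ has an $F$-decomposition, by Corollary~\ref{cor:multi}. The vertices of a member of this decomposition are disjoint sets of $M_{i+1}$ points, so the member defines an $M_{i+1}$-blow-up of $F$. We choose all these blow-ups, for $1\leq j\leq u$.

To check (b), observe that two $(i+1)$-cells in different groups satisfy exactly one of the following.
\begin{itemize}
\item[(1)] They are children of cells in $\Gamma_j$ and $\Gamma_{j'}$, where $j\neq j'$.
\item[(2)] They lie in different groups inside the same set $B_j$.
\item[(3)] One lies in $S$ and the other in a set $B_j$ with $j\geq 2$.
\end{itemize}
Conversely, two cells satisfying one of (1)--(3) lie in different groups. The pairs of points covered before this step are exactly those which join two cells of type (1). A pair of cells of type (2) or (3) is an edge of $H_j$ and of no other graph among $H_1,\ldots,H_u$, and these graphs have no further edges. Thus (b) holds for $i+1$.

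Each $H_j$ has fewer than $\lambda^2g+\lambda\ell$ vertices, and $u\leq t_i\leq n/M_{i+1}$. So this step produces at most $(\lambda^2g+\lambda\ell)^2\,n/M_{i+1}$ blow-ups, and no other step produces $M_{i+1}$-blow-ups.

Finally, the $J$-cells are single points, and fewer than $\ell$ points lie outside them. By (a) and (b), at most $(\lambda g+\ell)n$ pairs remain uncovered. The lemma therefore holds with $C=(\lambda^2g+\lambda\ell)^2$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:main}}]
Take $Q$ from Lemma~\ref{lem:code} and apply Lemma~\ref{lem:scales}. Decompose each of the resulting blow-ups as in Corollary~\ref{cor:blowup}. Together, these decompositions form an $F$-packing $\cP$ on $n$ points with $|U(\cP)|\leq Cn$. Summing over the powers $M$ of $Q$ with $1\leq M\leq n$, we get
\[
|N(\cP)|\leq\sum_M\frac{Cn}{M}\binom k2M^{3/2}=C\binom k2\,n\sum_M\sqrt M\leq 4C\binom k2\,n^{3/2}.
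\]
By Lemma~\ref{lem:delete}, $\cex(n,F)=O(n^{3/2})$.

Suppose now that $F$ is not complete. If $F^\circ$ is complete multipartite (possibly complete), then $\cex(n,F)=\Theta(n)$, as proved by Bujt\'as and Tuza \cite{BT}. Otherwise, $F^\circ$ has an edge $uv$ and a third vertex $w$ adjacent to neither $u$ nor $v$. Since $w$ is not isolated, Lemma~\ref{lem:lower} with $S=\emptyset$ gives $\cex(n,F)=\Omega(n^{3/2})$.
\end{proof}

\section{The case $r\geq 3$}\label{sec:hyper}

For hypergraphs, we use blow-ups of a single size.

\begin{proof}[\rm\textbf{Proof of Theorem~\ref{thm:hyper}}]
Take $Q$ from Lemma~\ref{lem:code} and $D$ from Corollary~\ref{cor:complete}. Let $M$ be the largest power of $Q$ not exceeding $n^{r/(r+1)}$. Let $t$ be the largest integer with $t\leq n/M$ and $t\equiv r-1\pmod D$. In a set of $n$ points, choose $t$ disjoint cells of size $M$. Fewer than $DM$ points lie outside them.

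As $t$ tends to infinity with $n$, the complete $r$-graph on the cells has an $F$-decomposition when $n$ is large. Each of its at most $t^r$ members defines an $M$-blow-up of $F$, which we decompose as in Corollary~\ref{cor:blowup}. Let $\cP$ be the resulting $F$-packing. An $r$-set in $U(\cP)$ has a point outside the cells or two points in the same cell. Hence
\[
|U(\cP)|=O(Mn^{r-1})\qquad\text{and}\qquad |N(\cP)|\leq t^r\binom kr M^{r-1/r}=O(n^rM^{-1/r}).
\]
Since $M=\Theta(n^{r/(r+1)})$, both quantities are $O(n^{r-1/(r+1)})$, and the upper bound follows from Lemma~\ref{lem:delete}.

For the lower bound, let $F$ consist of two edges $S\cup\{u,v\}$ and $S\cup\{w,w'\}$ which meet exactly in the $(r-2)$-set $S$, and apply Lemma~\ref{lem:lower}.
\end{proof}

\begin{rem}\label{rem:FF}
In the theorem of Frankl and F\"uredi \cite{FF}, any two copies of $F$ also share at most $r$ vertices, and this matters in its applications. We can add this property at the cost of replacing the bound by $O(n^{r-1/(r+2)})$.

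In the proof of Lemma~\ref{lem:code}, take $d=r+1$, $p\equiv 1\pmod{r+1}$ and
\[
f(x)=h(x)\sum_{e\in E(F)}\ \prod_{v\in e}x_v+\sum_{W\subseteq[k],\ |W|=r+1}\ \prod_{v\in W}x_v,\qquad\text{where }h(x)=\sum_{v}a_v^{r-1}x_v .
\]
For an $r$-set $T$, the vector $c$ in \eqref{eq:c} satisfies $h(c)\neq 0$, because a Vandermonde matrix of order $r$ is invertible. So it is still true that $f(c)\neq 0$ exactly when $T$ is an edge. Thus Lemma~\ref{lem:code} holds for the new code, with $M^{r-1/(r+1)}$ in (ii).

For an $(r+1)$-set $W$, choose $c$ with support exactly $W$ such that $\sum_vc_va_v^i=0$ for $0\leq i\leq r-1$. Then $f(c)=\prod_{v\in W}c_v\neq 0$. The argument of Case~1 shows that the coordinates in $W$ determine the word. Hence two copies of $F$ in the same blow-up share at most $r$ points.

The decomposition in Theorem~\ref{thm:design} can be chosen so that any two of its members share at most $r$ vertices \cite{GKLO}. With this choice, two copies in different blow-ups also share at most $r$ points. The proof of Theorem~\ref{thm:hyper} with $M=\Theta(n^{(r+1)/(r+2)})$ now gives the stated bound.
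\end{rem}

\section{Concluding Remarks}\label{sec:conc}

Theorem~\ref{thm:main} gives the exponent of $\cex(n,F)$ for every non-complete graph, but the constant in our upper bound is very large. The remaining conjecture of Bujt\'as and Tuza \cite[Conjecture 19]{BT} states that $\cex(n,F)$, divided by the appropriate power of $n$, has a positive limit. In the linear case, parity can prevent this. For even $n$, the complement of a perfect matching shows that $\cex(n,C_4)\leq n/2$. For odd $n$, every vertex of a graph with an induced $C_4$-decomposition has a positive even number of non-neighbors, so $\cex(n,C_4)\geq n$. We leave the other case open.

\begin{prb}
Let $F$ be a graph such that $F^\circ$ is not complete multipartite. Does $\cex(n,F)/n^{3/2}$ converge, and if so, to what limit?
\end{prb}

For hypergraphs, let $\delta_r$ be the supremum of all $\delta$ such that $\cex(n,F)=O(n^{r-\delta})$ for every $r$-graph $F$. We have shown that $\delta_2=1/2$, and that $1/(r+1)\leq\delta_r\leq 1/2$ for $r\geq 3$. An analogue of Lemma~\ref{lem:scales} for $r$-graphs, with $O((n/M)^{r-1})$ blow-ups for each $M$ and $O(n^{r-1})$ uncovered edges, would give $\delta_r\geq 1/r$. To go further by this method, one would need to improve Lemma~\ref{lem:code}(ii).

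\begin{prb}
Determine $\delta_r$ for $r\geq 3$. In particular, is $\delta_r=1/2$ for every $r$?
\end{prb}

\end{document}
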